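\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection.}{.55em}{}[.]
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.55em}{}[.]
\titlespacing*{\section}{0pt}{2.5ex plus 1ex minus .2ex}{.75em}
\titlespacing*{\subsection}{0pt}{2ex plus .8ex minus .2ex}{.75em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\epsN}{\varepsilon_{\mathrm N}}
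\newcommand{\epsE}{\varepsilon_{\mathrm E}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\title{\bfseries\large A SHORT PROOF OF UNIQUENESS AND STABILITY FOR
MULTI-WAVENUMBER INVERSE POTENTIAL SCATTERING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper revisits the recovery of a potential without compact support in the three-dimensional Schr\"odinger equation from scattering data on a band of wavenumbers.
We give short, self-contained proofs of three theorems of Qiu, Xu, and Zhao: increasing stability from near-field Dirichlet data, global uniqueness from the same data, and increasing stability from far-field amplitudes.
The near-field results are obtained under weaker decay and smoothness assumptions, and the stability bound is sharper by a logarithmic factor.
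All three proofs rest on one Born series.
Differentiating it twice gives an approximate transport equation, which replaces the asymptotic analysis of oscillatory integrals.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
When a potential extends beyond the measurement sphere, the data also record its unknown tail.
Qiu, Xu, and Zhao \cite{QXZ} proved that a finite band of such data still determines the potential everywhere, and determines it stably inside the sphere.
Their longest step is a high-frequency expansion of the field along half-rays that run to infinity.
We show that stability does not need this expansion: it is enough to integrate the differential equation along the chords of the ball.
We also shorten the other steps and deduce their far-field theorem from the same forward estimate.

Let $V$ be a real potential with $|V(x)|\le Q\ip x^{-m}$, where $\ip x=(1+|x|^2)^{1/2}$ and $m>2$.
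For a wavenumber $k>0$ and an incident direction $d\in\Sph$, the total field solves
\[
 (-\Delta+V-k^2)u_V=0\quad\text{in }\R^3,\qquad
 u_V(x,k,d)=e^{ikx\cdot d}+u_V^s(x,k,d).
\]
The scattered field is outgoing in the limiting-absorption sense.
That is, $\ip x^pVu_V\in L^2$ for some $p>\frac12$, and
\begin{equation}\label{eq:ls}
 u_V^s(x,k,d)=-\int_{\R^3}\frac{e^{ik|x-y|}}{4\pi|x-y|}V(y)u_V(y,k,d)\dd y.
\end{equation}
Section~\ref{sec:field} shows that it exists and is unique for large $k$.
The near-field data are the values of $u_V^s$ on the boundary of $B_R=\{|x|<R\}$.
For exponentially decaying $V$, the far-field data are the amplitudes
\begin{equation}\label{eq:amplitude}
 A_V(k,\theta,d)=-\frac1{4\pi}\int_{\R^3}e^{-ik\theta\cdot x}V(x)u_V(x,k,d)\dd x,
 \qquad\theta,d\in\Sph.
\end{equation}

We write $q=V_1-V_2$ and $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$.
The norm of $H^s(B_R)$ is the infimum of the $H^s(\R^3)$ norms of all extensions.
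Constants $C,c>0$ may change from line to line.
They never depend on the directions, the wavenumber, the upper end $K$ of the band, the data error, or the choice of potentials in the given class.

\subsection{Near-field uniqueness and interior stability}
For $V\in C^j(\R^3)$, let
\[
 \norm V_{C^j_m}=\sum_{|\gamma|\le j}\sup_{x\in\R^3}\ip x^m|\partial^\gamma V(x)|.
\]
The near-field error on the band $[K_0,K]$ is
\[
 \epsN=\sup_{K_0\le k\le K}\ \sup_{d\in\Sph}\
 k\norm{u^s_{V_1}(\cdot,k,d)-u^s_{V_2}(\cdot,k,d)}_{L^2(\partial B_R)}.
\]
Our modulus of stability is
\begin{equation}\label{eq:modulus}
 \delta(K,\eps)=
 \begin{cases}
  \eps,&K\eps\ge1,\\[2pt]
  \bigl(K\log\frac e{K\eps}\bigr)^{-1},&0<K\eps<1.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:unique}
Let $m>2$ and $R,Q>0$, and fix $K_0\ge2$ above a threshold that depends only on $m,Q$.
Let $V_1,V_2$ be real and continuous, with $\norm{V_j}_{C^0_m}\le Q$.
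Suppose that $u^s_{V_1}=u^s_{V_2}$ on $\partial B_R$ for all $d\in\Sph$ and all $k$ in a subinterval of $(K_0,\infty)$ of positive length.
Then $V_1=V_2$ on $\R^3$.
\end{theorem}

\begin{theorem}\label{thm:near}
Let $m,R,Q,K_0$ be as in Theorem~\ref{thm:unique}, and let $s,Q_s>0$.
Suppose that $V_1,V_2$ are real, $\norm{V_j}_{C^2_m}\le Q$, and $\norm q_{H^s(B_R)}\le Q_s$.
Then, for $K\ge K_0+1$ and $\epsN>0$,
\begin{equation}\label{eq:near-sharp}
 \norm q_{L^2(B_R)}^2\le C\,\delta(K,\epsN)^{\frac{4s}{1+2s}}.
\end{equation}
In particular, if $0<\epsN<e^{-1}$ and $L_{\mathrm N}=\log(1/\epsN)$, then
\begin{equation}\label{eq:near}
 \norm q_{L^2(B_R)}^2\le C\left\{K^{\frac2{1+2s}}\epsN^2
 +\left(\frac{\log(e+KL_{\mathrm N})}{KL_{\mathrm N}}\right)^{\frac{4s}{1+2s}}\right\}.
\end{equation}
The constant $C$ depends only on $m,R,Q,K_0,s,Q_s$.
\end{theorem}

These statements contain \cite[Theorems~1.1 and~1.2]{QXZ}, with $M=1$ and $\eps_*=e^{-1}$ in the notation used there.
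That paper assumes $m>\frac52$, a weighted $C^1$ bound for uniqueness, and a weighted $C^{2,\beta}$ bound for stability.
If $\epsN\le K^{-2}$, then $\delta(K,\epsN)\le2/(KL_{\mathrm N})$, so \eqref{eq:near-sharp} removes the logarithm in the numerator of \eqref{eq:near}.

\subsection{Far-field stability under exponential decay}
The far-field error is
\[
 \epsE=\sup_{K_0\le k\le K}\ \sup_{\theta,d\in\Sph}
 |A_{V_1}(k,\theta,d)-A_{V_2}(k,\theta,d)|.
\]

\begin{theorem}\label{thm:far}
Let $\mu,Q,s,Q_s>0$, and fix $K_0\ge2$ above a threshold that depends only on $\mu,Q$.
Suppose that $V_1,V_2$ are real, $|V_j|\le Qe^{-\mu\ip x}$ almost everywhere, and $\norm q_{H^s(\R^3)}\le Q_s$.
Then, for $K\ge K_0+1$, $0<\epsE<e^{-1}$, and $L_{\mathrm E}=\log(1/\epsE)$,
\begin{equation}\label{eq:far}
 \norm q_{L^2(\R^3)}^2\le C\left\{K^{\frac6{3+2s}}\epsE^2
 +(K+\log L_{\mathrm E})^{-\frac{4s}{3+2s}}\right\},
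\end{equation}
where $C$ depends only on $\mu,Q,K_0,s,Q_s$.
If $\epsE=0$, then $V_1=V_2$ almost everywhere.
\end{theorem}

This is \cite[Theorem~1.3]{QXZ}, with $M_{\mathrm e}=1$.

\subsection{Previous work}
A survey of multi-frequency inverse scattering is given in \cite{BLLT}.
For compactly supported potentials, Stefanov \cite{Stefanov} proved logarithmic stability at fixed energy, and Bao, Zhai, and Zhao \cite{BZZ} proved increasing stability by analytic continuation in the wavenumber.
Novikov \cite{Novikov} obtained fixed-energy uniqueness under exponential decay.

The closest work is \cite{QXZ}, and we keep its outline.
From it we take the modulated kernel, the use of chords and the X-ray transform, the passage to imaginary frequency and to a Riesz potential, the Joukowski map, and the Fourier splitting for far-field data.
The proofs differ in four respects.
\begin{enumerate}
\item In \cite{QXZ}, the first Born term is expanded in parabolic coordinates, with H\"older estimates for circular means, and the other terms are controlled by comparing translated potentials.
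Here Leibniz's rule bounds the Laplacian of the whole field, and the equation itself gives the chord integrals.
\item We work with continuous functions and continue only scalar ones.
No trace theorem, operator-valued maximum principle, or Sobolev-valued holomorphy is needed.
\item The extension theorem of Rychkov \cite{Rychkov} and the fractional unique continuation theorem of Ghosh, Salo, and Uhlmann \cite{GSU}, both invoked in \cite{QXZ}, are each replaced by a direct argument of a few lines.
\item The far-field proof reuses the near-field Born series.
It needs no second resolvent estimate and no continuation across the real axis.
\end{enumerate}

Several of the tools are classical.
The proof of Lemma~\ref{lem:kernel} is Agmon's one-dimensional factorization \cite[Appendix~A]{Agmon}, applied to the modulated operator.
Transport equations and line integrals are standard in high-energy inverse scattering; see \cite{EnssWeder} for a time-dependent version and \cite{QXZfrac} for the fractional Helmholtz equation with a compactly supported potential.
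Uniqueness for Riesz potentials goes back to M.~Riesz \cite{Riesz}, and the method of differentiating the kernel and approximating by polynomials is used by Ilmavirta and M\"onkk\"onen \cite{IM}.
Mollifiers supported in a cone, with vanishing moments, come from the theory of extension operators \cite{Calderon,Rychkov}.

Section~\ref{sec:field} constructs the field at complex frequencies.
Theorems~\ref{thm:unique} and~\ref{thm:near} are proved in Section~\ref{sec:near}, and Theorem~\ref{thm:far} in Section~\ref{sec:far}.
Section~\ref{sec:discussion} comments on the hypotheses.
Two short appendices prove the kernel estimate and an interpolation inequality.

\section{The field at complex frequencies}\label{sec:field}
For $d\in\Sph$ and $\im z\ge0$, define
\[
 g_z(y)=\frac{e^{iz(|y|-y\cdot d)}}{4\pi|y|},\qquad G_zf=g_z*f.
\]
Since $|y|\ge y\cdot d$, we have $|g_z(y)|\le(4\pi|y|)^{-1}$.
The function $e^{izy\cdot d}g_z(y)$ is a fundamental solution of $-\Delta-z^2$.
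Hence $g_z$ is a fundamental solution of $-\Delta-2iz\,d\cdot\nabla$.

\subsection{Weighted bounds and the Born series}
Given $p>\frac12$, write $\norm f_\pm=\norm{\ip x^{\pm p}f}_{L^2(\R^3)}$.

\begin{lemma}\label{lem:kernel}
Let $\im z\ge0$, $|z|\ge1$, and $\norm f_+<\infty$.
Then $G_zf$ is continuous, and
\[
 \norm{G_zf}_\infty+|z|\norm{G_zf}_-\le C_p\norm f_+.
\]
\end{lemma}

The proof is in Appendix~\ref{app:kernel}.
For $\kappa\ge1$, put $\Omega=\{z\in\C:\im z\ge0,\ |z|\ge\kappa\}$.
We call a function \emph{analytic on} a closed region if it is continuous there and holomorphic in the interior.

\begin{proposition}\label{prop:field}
Let $m>2$, $Q>0$, and $p=\frac{m-1}2$.
There is $\kappa=\kappa(m,Q)\ge1$ with the following property.
If $|V|\le Q\ip x^{-m}$ and $z\in\Omega$, then the equation
\begin{equation}\label{eq:a}
 a=-G_z\bigl(V(1+a)\bigr)
\end{equation}
has exactly one bounded solution $a=a_V(z,\cdot)$.
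It is continuous in $x$, analytic on $\Omega$ for each $x$, and satisfies
\begin{equation}\label{eq:a-bounds}
 \norm a_\infty\le C,\qquad\norm a_-\le C|z|^{-1}.
\end{equation}
If $\norm V_{C^2_m}\le Q$, then $a\in C^2(\R^3)$ and
\begin{equation}\label{eq:transport}
 \norm{2iz\,d\cdot\nabla a-V}_-\le C|z|^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $|W|\le Q\ip x^{-m}$.
Since $2(m-p)>3$ and $2p<m$, we have $\norm W_+\le C$ and $\norm{Wv}_+\le Q\norm v_-$.
By Lemma~\ref{lem:kernel}, there is $c_0=c_0(m,Q)\ge1$ such that
\begin{equation}\label{eq:step}
 \norm{G_zW}_\infty+|z|\norm{G_zW}_-\le c_0,\qquad
 \norm{G_z(Wv)}_\infty+|z|\norm{G_z(Wv)}_-\le c_0\norm v_-.
\end{equation}
Take $\kappa=2c_0$ and $z\in\Omega$.
Iterating \eqref{eq:step}, we see that every chain $b=G_zW_1G_zW_2\cdots G_zW_n$ with $|W_i|\le Q\ip x^{-m}$ satisfies
\begin{equation}\label{eq:chain}
 \norm b_\infty\le2^{1-n}c_0,\qquad\norm b_-\le2^{1-n}c_0|z|^{-1}.
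\end{equation}

Set $b_0=1$ and $b_n=G_z(Vb_{n-1})$.
By \eqref{eq:chain}, the series $a=\sum_{n\ge1}(-1)^nb_n$ converges uniformly in $(z,x)$.
Its sum is continuous in $x$, solves \eqref{eq:a}, and satisfies \eqref{eq:a-bounds}.
The difference $v$ of two bounded solutions obeys $v=-G_z(Vv)$.
Thus $\norm v_-<\infty$ by Lemma~\ref{lem:kernel}, and $\norm v_-\le\frac12\norm v_-$ by \eqref{eq:step}, so $v=0$.
The integrand in
\begin{equation}\label{eq:bn}
 b_n(z,x)=\int_{\R^3}g_z(y)V(x-y)b_{n-1}(z,x-y)\dd y
\end{equation}
is bounded by $C|y|^{-1}\ip{x-y}^{-m}$, which is integrable because $m>2$.
By induction, dominated convergence, and Morera's theorem, each $b_n(\cdot,x)$ is analytic on $\Omega$, and so is $a(\cdot,x)$.

Now let $\norm V_{C^2_m}\le Q$.
The same majorant allows us, inductively, to differentiate \eqref{eq:bn} twice in $x$.
By Leibniz's rule, $\partial^\gamma b_n$ is a sum of $n^{|\gamma|}$ chains for $|\gamma|\le2$, and each $W_i$ in them is a derivative of $V$ of order at most two.
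Since $\sum n^22^{-n}<\infty$, \eqref{eq:chain} gives $a\in C^2$ and $\norm{\Delta a}_-\le C|z|^{-1}$.
Applying $-\Delta-2iz\,d\cdot\nabla$ to \eqref{eq:a}, we find
\[
 2iz\,d\cdot\nabla a-V=Va-\Delta a,
\]
and \eqref{eq:transport} follows.
\end{proof}

For real $z=k$, multiplication by $e^{-ikx\cdot d}$ turns \eqref{eq:ls} into \eqref{eq:a}.
Every outgoing field is bounded by Lemma~\ref{lem:kernel}, and every bounded solution of \eqref{eq:ls} is outgoing.
For $k\ge\kappa$ there is therefore exactly one outgoing field, namely
\begin{equation}\label{eq:physical}
 u_V^s(x,k,d)=e^{ikx\cdot d}a_V(k,x).
\end{equation}
In all three theorems, the condition on $K_0$ is $K_0\ge2\kappa$.

\subsection{The two-constants inequality}
We use the following classical fact; see \cite[Chapters~I and~II]{Garnett}.
Let $\Psi$ be analytic on $\{\im\zeta\ge0\}$, with $|\Psi|\le1$ there and $|\Psi|\le\alpha\le1$ on a real interval $I\subset[-B,B]$.
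Then
\begin{equation}\label{eq:two-constants}
 |\Psi(\zeta)|\le\alpha^{\nu},\qquad
 \nu=\frac{|I|\im\zeta}{\pi(|\zeta|+B)^2}.
\end{equation}
Indeed, $\log|\Psi|$ is at most the Poisson integral of its boundary values, and the Poisson kernel is at least $\nu/|I|$ on $I$.

\section{Near-field uniqueness and interior stability}\label{sec:near}
Uniqueness uses a limit along the imaginary axis, where the kernel is positive and no rate is needed.
Stability uses \eqref{eq:transport}, and only inside the ball.

\subsection{The limit at imaginary frequency}
\begin{lemma}\label{lem:ray}
If $V$ is continuous and $\norm V_{C^0_m}\le Q$, then for all $x$ and $d$,
\[
 \lim_{\tau\to\infty}2\tau\,a_V(i\tau,x)=-\int_0^\infty V(x-rd)\dd r.
\]
\end{lemma}

\begin{proof}
In polar coordinates,
\[
 2\tau\,G_{i\tau}f(x)=\int_0^\infty\!\int_{\Sph}P_{\tau r}(\omega)f(x-r\omega)\dd\omega\dd r,
 \qquad P_\lambda(\omega)=\frac\lambda{2\pi}e^{-\lambda(1-\omega\cdot d)}.
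\]
The positive density $P_\lambda$ has mass $1-e^{-2\lambda}$ and concentrates at $\omega=d$ as $\lambda\to\infty$.
If $|f|\le\ip\cdot^{-m}$, the inner integral is bounded by $\ip{r-|x|}^{-m}$.
This has two consequences.
First, $2\tau G_{i\tau}V(x)\to\int_0^\infty V(x-rd)\dd r$ by dominated convergence.
Second, $\norm{G_{i\tau}(Vv)}_\infty\le C\tau^{-1}\norm v_\infty$ for bounded $v$.
With \eqref{eq:a} and \eqref{eq:a-bounds}, the latter gives $\norm a_\infty\le C\tau^{-1}$ and then $\norm{a+G_{i\tau}V}_\infty\le C\tau^{-2}$.
\end{proof}

\subsection{Chords and the X-ray transform}
Put $f=\mathbf1_{B_R}q$, and let $X_df(y)=\int_\R f(y+td)\dd t$ for $y\in d^\perp$.
This vanishes for $|y|\ge R$.
For $|y|<R$, it is the integral of $q$ over the chord with endpoints
\[
 x_\pm(y)=y\pm\sqrt{R^2-|y|^2}\,d.
\]
The two-dimensional Fourier transform of $X_df$ is the restriction of $\widehat f$ to $d^\perp$.
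Plancherel's theorem and the formula $\int_{\Sph}\int_{d^\perp}\varphi=2\pi\int_{\R^3}|\xi|^{-1}\varphi(\xi)\dd\xi$ give the standard identity
\begin{equation}\label{eq:slice}
 N^2:=\int_{\R^3}\frac{|\widehat f(\xi)|^2}{|\xi|}\dd\xi
 =2\pi\int_{\Sph}\norm{X_df}_{L^2(d^\perp)}^2\dd d.
\end{equation}

\begin{lemma}\label{lem:interp}
For $s>0$ and every $h>0$,
\[
 \norm q_{L^2(B_R)}^2\le C_{s,R}\bigl(h^{-1}N^2+h^{2s}\norm q_{H^s(B_R)}^2\bigr).
\]
\end{lemma}

The proof is in Appendix~\ref{app:interp}.

\subsection{Uniqueness in the whole space}
\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Fix $x\in\partial B_R$ and $d\in\Sph$.
By \eqref{eq:physical}, the function $a_{V_1}(\cdot,x)-a_{V_2}(\cdot,x)$ vanishes on a real interval.
By Schwarz reflection and the identity theorem, it vanishes on $\Omega$.
Lemma~\ref{lem:ray} yields
\begin{equation}\label{eq:rays-zero}
 \int_0^\infty q(x-rd)\dd r=0,\qquad x\in\partial B_R,\quad d\in\Sph.
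\end{equation}
The difference of these identities at $x_+(y)$ and $x_-(y)$ is $X_df(y)=0$.
Thus $q=0$ in $B_R$ by \eqref{eq:slice}, and so \eqref{eq:rays-zero} also holds for $x\in B_R$.

For $j\ge1$ and $x\in B_R$, let $U_j(x)=\int_{|y|\ge R}|x-y|^{-2j}q(y)\dd y$.
Integrating \eqref{eq:rays-zero} over $d$ gives $U_1=0$.
Since $\Delta U_j=2j(2j-1)U_{j+1}$, every $U_j$ vanishes in $B_R$.
For fixed $x\in B_R$, this says that the finite measure $|x-y|^{-2}q(y)\dd y$ annihilates all polynomials in $\sigma=|x-y|^{-2}$, a quantity that is bounded on the support of $q$.
By the Weierstrass theorem, the measure also annihilates $\sigma^{-1}e^{-1/\sigma}$, which extends continuously to $\sigma=0$.
Hence
\[
 \int_{\R^3}e^{-|x-y|^2}q(y)\dd y=0,\qquad x\in B_R.
\]
The left side is an entire function of $x$, so it vanishes on $\R^3$.
As $q\in L^2$, taking Fourier transforms gives $q=0$.
\end{proof}

\subsection{The value at infinity and interior stability}
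Each chord integral will appear as the limit at infinity of an analytic function.
The next lemma bounds such a limit directly.

\begin{lemma}\label{lem:infinity}
Let $K_0\ge2\kappa$, $K\ge K_0+1$, $M\ge2$, and $\eps>0$.
Suppose that $F$ is analytic on $\Omega$ and that, for some $F_\infty\in\C$,
\[
 |F(z)-F_\infty|\le M|z|^{-1}\ \text{ on }\Omega,\qquad
 |F|\le\eps\ \text{ on }[K_0,K].
\]
Then $|F_\infty|\le C\delta(K,\eps)$, where $C$ depends only on $M,K_0$.
\end{lemma}

\begin{proof}
Evaluating at $z=K$ gives $|F_\infty|\le\eps+M/K$, which settles the case $K\eps\ge1$.
Assume that $K\eps<1$ and $F_\infty\ne0$.
The same inequality shows that $T:=2M/|F_\infty|\ge K$.

The variable $\zeta=z+\kappa^2/z$ maps $\Omega$ homeomorphically onto the closed upper half-plane, and conformally in the interior.
It maps $[K_0,K]$ onto an interval $I\subset[0,2K]$ of length
\[
 |I|=(K-K_0)\Bigl(1-\frac{\kappa^2}{KK_0}\Bigr)\ge\frac{3K}{4(K_0+1)}.
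\]
Regard $F$ as a function of $\zeta$.
Since $|\zeta|\le2|z|$, the first hypothesis gives $|\zeta F/F_\infty-\zeta|\le T$.
Also $|\zeta+iT|\ge\max\{|\zeta|,T\}$ when $\im\zeta\ge0$.
Therefore
\[
 \Psi(\zeta)=\frac{\zeta F}{2F_\infty(\zeta+iT)}
\]
satisfies
\[
 |\Psi|\le1,\qquad|\Psi(2iT)|\ge\frac16,\qquad
 |\Psi|\le\frac{K\eps}{2M}\le\frac{K\eps}e\ \text{ on }I.
\]
Apply \eqref{eq:two-constants} at $\zeta=2iT$, with $B=2K\le2T$.
It gives
\[
 \log6\ge\frac{|I|}{8\pi T}\log\frac e{K\eps}.
\]
Since $|F_\infty|=2M/T$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Fix $d\in\Sph$ and $\phi\in L^2(d^\perp)$ of norm one.
Put $w=a_{V_1}-a_{V_2}$ and
\[
 F(z)=2iz\int_{|y|<R}\bigl[w(z,x_+(y))-w(z,x_-(y))\bigr]\phi(y)\dd y,\qquad
 F_\infty=\int_{d^\perp}X_df\,\phi\dd y.
\]
By Proposition~\ref{prop:field}, $F$ is analytic on $\Omega$.
The bracket is the integral of $d\cdot\nabla w$ over a chord of length at most $2R$.
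Hence the Cauchy--Schwarz inequality and \eqref{eq:transport} give
\[
 |F(z)-F_\infty|\le\sqrt{2R}\,\norm{2iz\,d\cdot\nabla w-q}_{L^2(B_R)}\le C|z|^{-1}.
\]
Projecting a hemisphere onto $d^\perp$ does not increase area.
By \eqref{eq:physical}, it follows that
\[
 |F(k)|\le2\sqrt2\,k\norm{w(k,\cdot)}_{L^2(\partial B_R)}\le3\epsN,\qquad K_0\le k\le K.
\]
Write $\delta=\delta(K,\epsN)$.
Lemma~\ref{lem:infinity}, applied to $F/3$, gives $|F_\infty|\le C\delta$.
Taking the supremum over $\phi$ and using \eqref{eq:slice}, we obtain $N\le C\delta$.
Lemma~\ref{lem:interp} with $h=\delta^{2/(1+2s)}$ now proves \eqref{eq:near-sharp}.

It remains to deduce \eqref{eq:near}.
If $K\epsN\ge1$, then
\[
 \delta^{\frac{4s}{1+2s}}\le(K\epsN)^{\frac2{1+2s}}\epsN^{\frac{4s}{1+2s}}
 =K^{\frac2{1+2s}}\epsN^2.
\]
Otherwise let $\Lambda=\log\frac e{K\epsN}\ge1$.
Since $L_{\mathrm N}\ge1$, we have $L_{\mathrm N}\le\Lambda+\log K\le2\Lambda\log(e+KL_{\mathrm N})$.
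Thus $\delta=(K\Lambda)^{-1}\le2\log(e+KL_{\mathrm N})/(KL_{\mathrm N})$.
\end{proof}

\section{Far-field stability under exponential decay}\label{sec:far}
The potentials of Theorem~\ref{thm:far} satisfy $|V_j|\le C_\mu Q\ip x^{-3}$.
Proposition~\ref{prop:field} therefore applies with $m=3$ and supplies $\kappa$ and the fields $a_{V_j}$.

\subsection{The amplitude on a half-strip}
Let $\sigma_0=\mu/4$ and
\[
 S=\{z:\re z\ge K_0,\ 0\le\im z\le\sigma_0\}\subset\Omega.
\]
For $\theta,d\in\Sph$ and $\eta=\theta-d$, define
\[
 F(z)=-\frac1{4\pi}\int_{\R^3}e^{-izx\cdot\eta}
 \bigl(q+V_1a_{V_1}-V_2a_{V_2}\bigr)\dd x,\qquad z\in S.
\]
By \eqref{eq:amplitude} and \eqref{eq:physical}, $F(k)=A_{V_1}(k,\theta,d)-A_{V_2}(k,\theta,d)$ for real $k$.
On $S$ we have $|e^{-izx\cdot\eta}|\le e^{\mu|x|/2}$.
Hence $F$ is analytic on $S$, and $|F|\le M$ there for some $M=M(\mu,Q)\ge1$.
For $z=t+i\sigma\in S$, we also have $|e^{\sigma x\cdot\eta}-1|\le2\sigma|x|e^{\mu|x|/2}$.
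Together with the second bound in \eqref{eq:a-bounds} and the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:born}
 |\widehat q(t\eta)|\le4\pi|F(t+i\sigma)|+C(\sigma+t^{-1}).
\end{equation}
As $\theta$ and $d$ vary, $t\eta$ covers the ball $|\xi|\le2t$.

\subsection{Choice of the frequency}
\begin{proof}[Proof of Theorem~\ref{thm:far}]
Let $\eps\in(0,e^{-1})$ be any upper bound for $\epsE$, and put $L=\log(1/\eps)$.
The variable $\zeta=\cosh(\pi(z-K_0)/\sigma_0)$ maps $S$ homeomorphically onto the closed upper half-plane, and conformally in the interior.
It maps $[K_0,K_0+1]$ onto the fixed interval $I=[1,\cosh(\pi/\sigma_0)]$.
For $t\ge K_0+1$, the image of $z_t=t+i\sigma_0/t$ satisfies
\[
 \im\zeta=\sinh\frac{\pi(t-K_0)}{\sigma_0}\,\sin\frac\pi t\ge\frac ct,\qquad
 |\zeta|\le e^{\pi t/\sigma_0}.
\]
So \eqref{eq:two-constants}, applied to $F/M$ with $\alpha=\eps$, yields
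\begin{equation}\label{eq:strip}
 |F(z_t)|\le M\exp\bigl(-cLe^{-C_1t}\bigr),\qquad C_1=1+\frac{2\pi}{\sigma_0}.
\end{equation}

Set $T=\max\{K,(\log L)/(2C_1)\}$, so that $T\ge c(K+\log L)$.
If $T=K$, then \eqref{eq:born} at the measured point $z=K$ gives $|\widehat q(\xi)|\le C(\eps+T^{-1})$ for $|\xi|\le2T$.
If $T>K$, then $Le^{-C_1T}=e^{C_1T}\ge T$.
In that case \eqref{eq:strip} and \eqref{eq:born} at $z_T$ give $|\widehat q(\xi)|\le CT^{-1}$ for $|\xi|\le2T$.
With $\rho=T^{2/(3+2s)}\le T$, Plancherel's theorem and the $H^s$ bound give in both cases
\[
 \norm q_{L^2(\R^3)}^2
 \le C\Bigl(\rho^3\sup_{|\xi|\le\rho}|\widehat q(\xi)|^2+\rho^{-2s}\Bigr)
 \le C\Bigl(K^{\frac6{3+2s}}\eps^2+T^{-\frac{4s}{3+2s}}\Bigr).
\]
Taking $\eps=\epsE$ proves \eqref{eq:far}.
If $\epsE=0$, we let $\eps\to0$ and obtain $q=0$.
\end{proof}

\section{Further discussion}\label{sec:discussion}
The proofs never use that the potentials are real.
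The two derivatives in Theorem~\ref{thm:near} serve only to bound $\Delta a$ in \eqref{eq:transport}.
The condition $m>2$ makes the integrals \eqref{eq:bn} absolutely convergent and permits a weight with $p>\frac12$.
We do not claim that either condition is necessary.

In Section~\ref{sec:far}, the field $a_V$ needs only polynomial decay.
Exponential decay is used for the factor $e^{-izx\cdot\eta}$, which grows when $z$ is not real.
For this reason our argument, like that of \cite{QXZ}, does not address the far-field uniqueness question for Schwartz potentials in \cite[Question~1.4.7]{FSU}.

\appendix
\section{The weighted kernel estimate}\label{app:kernel}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Separating the regions $|y|\le|x-y|$ and $|y|>|x-y|$ shows that
\[
 \int_{\R^3}\frac{\dd y}{\ip y^{2p}|x-y|^2}\le2\int_{\R^3}\frac{\dd y}{\ip y^{2p}|y|^2}<\infty.
\]
The Cauchy--Schwarz inequality then gives $\norm{G_zf}_\infty\le C\norm f_+$.
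By density, $G_zf$ is continuous.
By density and Fatou's lemma, it suffices to prove the weighted bound for $f\in C_c^\infty$.

For $\sigma>0$, let $u=(e^{-\sigma|\cdot|}g_z)*f$.
This is a Schwartz function, and it tends pointwise to $G_zf$ as $\sigma\to0$.
By Fatou's lemma again, it is enough to show that $|z|\norm u_-\le C\norm f_+$ uniformly in $\sigma$.
With $D=-i\nabla$ and $\Pi=D+zd=e^{-izx\cdot d}De^{izx\cdot d}$, we have
\begin{equation}\label{eq:Pi}
 \Pi\cdot\Pi u-(z+i\sigma)^2u=f.
\end{equation}

For a Schwartz function $v$ on $\R$ and any $\lambda\in\C$,
\begin{equation}\label{eq:oned}
 \sup|v|\le\norm{-iv'-\lambda v}_{L^1(\R)}.
\end{equation}
This follows by integrating $(e^{-i\lambda t}v)'$ from $-\infty$ if $\im\lambda\ge0$, and from $+\infty$ otherwise.
Fix $j$, and let a tilde denote the Fourier transform in the two variables other than $x_j$.
For each value of the dual variables, \eqref{eq:Pi} reads $(\Pi_j-\varrho)(\Pi_j+\varrho)\tilde u=\tilde f$ with some $\varrho\in\C$.
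Apply \eqref{eq:oned} to both functions $(\Pi_j\pm\varrho)\tilde u$ and average:
\[
 \sup_{x_j}|\Pi_j\tilde u|\le\|\tilde f\|_{L^1(\mathrm dx_j)}
 \le C\|\ip{x_j}^p\tilde f\|_{L^2(\mathrm dx_j)}.
\]
Square this, multiply by the integrable weight $\ip{x_j}^{-2p}$, and integrate in all variables.
Since $\ip{x_j}\le\ip x$, Plancherel's theorem gives $\norm{\Pi u}_-\le C\norm f_+$.

Finally, multiply \eqref{eq:Pi} by $\ip x^{-2p}\bar u$ and integrate by parts.
The adjoint of $\Pi$ is $\Pi+(\bar z-z)d$, and $|\nabla\ip x^{-2p}|\le2p\ip x^{-2p}$.
Hence
\[
 |z+i\sigma|^2\norm u_-^2
 \le\norm{\Pi u}_-\bigl(\norm{\Pi u}_-+(2|z|+2p)\norm u_-\bigr)+\norm f_+\norm u_-.
\]
As $|z+i\sigma|\ge|z|\ge1$, the number $Y=|z|\norm u_-$ satisfies $Y^2\le C\norm f_+(\norm f_++Y)$.
Therefore $Y\le C\norm f_+$.
\end{proof}

\section{One-sided mollification}\label{app:interp}
\begin{proof}[Proof of Lemma~\ref{lem:interp}]
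Fix an integer $n\ge s$.
We may assume that $h\le R/(8n)$, since for larger $h$ the last term alone bounds the left side.
The six sets $B^\omega=\{x\in B_R:x\cdot\omega\ge|x|/2\}$, where $\pm\omega$ is a coordinate unit vector, cover $B_R$.
So it suffices to estimate $q$ on one of them.

Choose $\psi_0\in C_c^\infty$ of integral one, supported in $|y-\omega|\le\frac14$.
Define $\psi$ by $1-\widehat\psi=(1-\widehat\psi_0)^n$, and put $\psi_h=h^{-3}\psi(\cdot/h)$.
Then $\psi$ is a linear combination of the first $n$ convolution powers of $\psi_0$, and
\begin{equation}\label{eq:psi}
 |1-\widehat\psi(\xi)|\le C|\xi|^s,\qquad|\widehat\psi(\xi)|^2\le C|\xi|^{-1}.
\end{equation}
Every $y$ in the support of $\psi_h$ satisfies $|y-t\omega|\le t/4$ for some $0<t\le R/8$.
For such $y$ and $x\in B^\omega$, we claim that $x-y\in B_R$.
This is clear if $|x|<R/2$.
Otherwise $x\cdot y\ge t|x|/4\ge tR/8$, so $|x-y|^2\le|x|^2-tR/4+2t^2\le|x|^2$.

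Let $E\in H^s(\R^3)$ be any extension of $q|_{B_R}$.
The claim shows that $\psi_h*E=\psi_h*f$ on $B^\omega$, and hence
\[
 q=\psi_h*f+(E-\psi_h*E)\quad\text{on }B^\omega.
\]
By Plancherel's theorem and \eqref{eq:psi}, the two terms have squared $L^2(\R^3)$ norms at most $Ch^{-1}N^2$ and $Ch^{2s}\norm E_{H^s}^2$.
Taking the infimum over $E$ completes the proof.
\end{proof}

\end{document}
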